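# Level crossing manifolds beyond the integrability hypersurface of a quantum two-spin system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-spin model with six parameters whose classical limit is integrable on a five-dimensional hypersurface. Its four-dimensional level crossing manifolds lie on this hypersurface in the invariant blocks with $K=3$ levels, and they have been thought to do so in all blocks. We prove that for large $K$ the nonintegrable crossings can far outnumber the integrable ones. In every sufficiently large block, a piece of a quadric surface lying wholly in the nonintegrable region carries at least $cK^3$ diabolical points, each on a four-dimensional crossing manifold. The order $K^3$ is the largest possible for surfaces of bounded degree, and a generic such surface meets only $O(K^2)$ integrable crossings. It follows that an algebraic hypersurface containing all the crossing manifolds of a block has degree at least proportional to $K$. The new manifolds emerge from threefold crossings of the integrable model.

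## I. Introduction

A degeneracy of a real symmetric Hamiltonian normally requires the tuning of two parameters, whereas in an integrable family one is enough [1,2]. This difference suggests that integrability can be located by locating level crossings.

Stepanov and Müller [3] tested the idea on a two-spin model. They proved that all crossings in the invariant blocks with $K=3$ levels satisfy the classical integrability condition. From numerical results for $K=6,10$ they concluded that the same holds for the four-dimensional crossing manifolds of every block, with exceptions of lower dimension only. Later work [4,5] builds on this conclusion.

Here we show that the conclusion fails for large $K$, and we find the exact order of the failure. In the space of all real symmetric $K\times K$ matrices, a generic projective plane meets at most $\binom{K+1}{3}$ degeneracies, and this bound is optimal [6]. A random plane meets only $\binom K2$ on average [7]. The two-spin model, although it has just six parameters, reaches the maximal order $K^3$ on a quadric surface.

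The Hamiltonian of two spins with the same quantum number $\sigma$ is ($\hbar=1$)

$$
H=\sum_{\alpha=x,y,z}\Big\{-J_\alpha S_1^\alpha S_2^\alpha+\tfrac12A_\alpha\big[(S_1^\alpha)^2+(S_2^\alpha)^2\big]\Big\}.\tag{1}
$$

The twofold rotations and the exchange of the spins split $H$ into blocks. There are 16 blocks of dimension $K=\frac12(N+1)(N+2)$ for each $N\ge1$. We order the levels of a block as $E_1\le\dots\le E_K$.

A *surface of degree $d$* is a map from the plane to parameter space given by polynomials of degree at most $d$. A *crossing* on it is a point together with an index $j$ for which $E_j=E_{j+1}$. We call the crossing a *diabolical point* if it is isolated among the crossings with index $j$ and has Berry phase $\pi$. The latter means that the span of the $j$ lowest eigenvectors reverses its orientation along a small loop around the point. Every conical intersection has this property [8].

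**Theorem.** *There are positive constants $c,K_0,s,\eta$ such that the following holds in every block with $K\ge K_0$ levels.*

*(i) For all sufficiently small $\epsilon\ne0$ of one sign, the surface $\Sigma_\epsilon$ of degree two defined in Eq. (5) has at least $cK^3$ diabolical points in the rectangle $-2\le\rho\le-\frac12$, $\eta\le t\le2\eta$. The sign and the required smallness of $\epsilon$ may depend on the block. The rectangle does not meet the integrability hypersurface. At each of these points the set $\{E_j=E_{j+1}\}$ has dimension four in the full parameter space.*

*(ii) A surface of degree $d$ has at most $\frac16d^2K(K^2-1)$ diabolical points. After a generic translation, at most $3d^2K(K-1)$ of its crossings lie on the integrability hypersurface.*

*(iii) A nonzero polynomial in the six parameters that vanishes on all four-dimensional crossing manifolds of the block has degree at least $cK/8$.*

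The proof uses the known Bethe ansatz solution on the hypersurface and the sign rule of Longuet-Higgins [8]. Berry phases near a threefold degeneracy, and the splitting of such a degeneracy under perturbations, have been studied for general matrices [9,10]. Our task is to show that the model (1) has of order $K^3$ threefold crossings and that each of them forces a degeneracy outside the hypersurface.

## II. Classical integrability manifold

The classical model has a second quadratic integral of the motion on the hypersurface $F=0$, where [11]

$$
F=(A_x-A_y)(A_y-A_z)(A_z-A_x)+\sum_{\alpha\beta\gamma={\rm cycl}(xyz)}J_\alpha^2(A_\beta-A_\gamma).\tag{2}
$$

This cubic is irreducible. We use the couplings

$$
C_{23},C_{14}=A_x\mp J_x,\qquad C_{13},C_{24}=A_y\mp J_y,\qquad C_{12},C_{34}=A_z\mp J_z,\tag{3}
$$

in terms of which

$$
F=-C_{23}C_{14}(A_y-A_z)-C_{13}C_{24}(A_z-A_x)-C_{12}C_{34}(A_x-A_y).\tag{4}
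$$

For fixed $s$ and $\epsilon$, let $\Sigma_\epsilon$ be the following surface with coordinates $(\rho,t)$:

$$
\begin{aligned}
C_{12}&=1-\rho-t\rho+\epsilon, & C_{34}&=-ts^2,\\
C_{13}&=s-\rho-st\rho, & C_{24}&=t(-s-\rho+s\rho),\\
C_{23}&=-s-\rho+st\rho, & C_{14}&=t(s-\rho-s\rho).
\end{aligned}\tag{5}
$$

Throughout we take $0<s,t<1$. With $z=(-s,s,1,1/t)$, the couplings at $\epsilon=0$ are

$$C_{ij}=t(\rho-z_{i'})(\rho-z_{j'})-t\rho^2,\qquad\{i,j,i',j'\}=\{1,2,3,4\}.$$

Adding $t\rho^2$ to all six couplings does not change $F$. After this shift, the three products in Eq. (4) are equal at $\epsilon=0$, and $C_{34}=t(\rho^2-s^2)$. Moreover, $F$ is affine in $C_{12}$, and $A_x-A_y=-s(1-t)$. Hence on $\Sigma_\epsilon$

$$
F=\epsilon\,s\,t(1-t)(\rho^2-s^2).\tag{6}
$$

Thus $\Sigma_0$ lies on the hypersurface. For $\epsilon\neq0$ the part $\rho<-s$ of $\Sigma_\epsilon$ lies entirely off it.

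## III. Level crossing manifolds

### A. Parametric representation for arbitrary $K$

The states of the two spins can be realized as homogeneous harmonic polynomials of degree $2\sigma$ in four variables $\omega_i$. The components of $\mathbf S_1+\mathbf S_2$ become the rotation generators $L_{23},L_{31},L_{12}$, and those of $\mathbf S_1-\mathbf S_2$ become $L_{14},L_{24},L_{34}$. Then $H=\frac14\sum_{i<j}C_{ij}L_{ij}^2$.

A block is specified by the parities $e_i\in\{0,1\}$ in the variables $\omega_i$, with $2\sigma=2N+\sum e_i$. We set $k_i=e_i+\frac12$ and write $k_{12}=k_1+k_2$, and so on. We also set

$$f(m;k)=m(m+k-1),\qquad\kappa=f(N;k_{1234}),\qquad\Omega_{ij}=\tfrac14\big[L_{ij}^2-(e_i+e_j)^2\big].$$

Up to a multiple of the identity, $H=\sum C_{ij}\Omega_{ij}$. The $\Omega_{ij}$ are real symmetric and nonnegative, and their sum is $\kappa$. Each of them therefore has norm at most $\kappa$.

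Send $\prod_i\omega_i^{2m_i+e_i}/[4^{m_i}(k_i)_{m_i}]$ to $\prod_i\xi_i^{m_i}$, where $(k)_m$ is the rising factorial. Then $\partial^2/\partial\omega_i^2$ becomes $\partial_i=\partial/\partial\xi_i$, and $\omega_i^2$ becomes $4\xi_i(\xi_i\partial_i+k_i)$. The block becomes the space of translation-invariant homogeneous polynomials of degree $N$ in $\xi$, and

$$
\Omega_{ij}=-(\xi_i-\xi_j)^2\partial_i\partial_j+(\xi_i-\xi_j)(k_j\partial_i-k_i\partial_j).\tag{7}
$$

We use two published results. Let $z_1<z_2<z_3<z_4$, and let $n=(n_1,n_2,n_3)$ be nonnegative integers with sum $N$.

First, by the Heine–Stieltjes theorem [12], exactly one monic polynomial $\Lambda_n$ of degree $N$ has $n_i$ zeros in the interval $(z_i,z_{i+1})$ for $i=1,2,3$ and solves an equation of the form

$$
\Lambda''+\mathcal A\Lambda'=\sum_i\frac{g_i}{\lambda-z_i}\,\Lambda,\qquad\mathcal A=\sum_i\frac{k_i}{\lambda-z_i}.\tag{8}
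$$

Second, the constants $g_i$ are the eigenvalues of the commuting Gaudin operators $G_i=\sum_{j\ne i}\Omega_{ij}/(z_i-z_j)$ on a common eigenvector $|n\rangle$. These $K$ vectors form a basis of the block [13].

Equation (8) has, up to a factor, only one solution that is holomorphic at $z_1$. Different labels $n$ therefore have different $g$. Consequently the normalized real vectors $|n\rangle$ can be chosen analytic in $z$. They are unchanged by increasing affine maps of $z$, so the choice $z=(-s,s,1,1/t)$ covers all cases.

For this choice we have

$$\sum_i\frac{G_i}{\lambda-z_i}=\sum_{i<j}\frac{\Omega_{ij}}{(\lambda-z_i)(\lambda-z_j)}=\kappa R(\lambda;\mathsf X,\mathsf Y),$$

where

$$
R(\lambda;X,Y)=\frac{X-Y\lambda+t\lambda^2}{(\lambda^2-s^2)(1-\lambda)(1-t\lambda)}\tag{9}
$$

and

$$
\begin{aligned}
\kappa\mathsf X&=\Omega_{12}+s(\Omega_{13}-\Omega_{23})+st(\Omega_{14}-\Omega_{24})-s^2t\,\Omega_{34},\\
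\kappa\mathsf Y&=(1+t)\Omega_{12}+(1+st)\Omega_{13}+(1-st)\Omega_{23}+t(1+s)\Omega_{14}+t(1-s)\Omega_{24}.
\end{aligned}\tag{10}
$$

Let $X_n,Y_n$ be the eigenvalues of $\mathsf X,\mathsf Y$ on $|n\rangle$. On $\Sigma_\epsilon$ the Hamiltonian is

$$
H=\kappa(\mathsf X-\rho\mathsf Y)+\epsilon\,\Omega_{12}.\tag{11}
$$

At $\epsilon=0$ its levels are $\kappa\mathcal E_n$, with $\mathcal E_n=X_n-\rho Y_n$. A threefold crossing thus corresponds to three collinear points $(X_n,Y_n)$.

### B. Level labels

We need the eigenvalues in two limits at fixed $N$. The first is $s,t\to0$. The second is $z=(-\mu,0,1,1+\mu')$ with $\mu,\mu'\to0$, where we consider $I=-\mu G_1$ and $I'=\mu'G_4$. We claim that on $|n\rangle$

$$
\begin{aligned}
(\kappa\mathsf X,\kappa\mathsf Y)&\to\big(f(n_1;k_{12}),\,f(n_1+n_2;k_{123})\big),\\
(I,I')&\to\big(f(n_1;k_{12}),\,f(n_3;k_{34})\big).
\end{aligned}\tag{12}
$$

The eigenvalues are bounded, so it suffices to consider sequences along which they converge. Rescale one interval $(z_i,z_{i+1})$ to fixed length, and normalize $\Lambda_n$ by its largest coefficient. A subsequence converges to a nonzero polynomial solution of the limiting equation.

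For the first interval, in either limit, that equation is Jacobi's. A solution of degree $m$ requires the eigenvalue $f(m;k_{12})$ and has all its zeros inside the interval. Hurwitz's theorem then gives $m=n_1$. The third interval in the second limit is treated in the same way.

For the second interval in the first limit, the equation is

$$\Lambda''+\Big(\frac{k_{12}}{\lambda}+\frac{k_3}{\lambda-1}\Big)\Lambda'=\frac{\kappa(X-Y\lambda)}{\lambda^2(1-\lambda)}\,\Lambda .$$

A polynomial solution is $\lambda^{n_1}$ times a Jacobi polynomial with zeros in $(0,1)$. Its degree $m$ satisfies $\kappa Y=f(m;k_{123})$, and Hurwitz's theorem gives $m=n_1+n_2$. This proves Eq. (12).

Now put $h=\kappa^{-1/2}$ and define $\mathbf x_n=(x_n,y_n)$ by

$$
\sqrt{x_n}=h\Big(n_1+\frac{k_{12}-1}2\Big),\qquad\sqrt{y_n}=h\Big(n_1+n_2+\frac{k_{123}-1}2\Big).\tag{13}
$$

These points satisfy $0\le x_n\le y_n\le1+O(h)$. By Eq. (10) and the Hellmann–Feynman formula, the first derivatives of $X_n,Y_n$ with respect to $s,t$ are bounded by an absolute constant. Together with Eq. (12), this gives, for all labels in all blocks,

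$$
(X_n,Y_n)=\mathbf x_n+O(s+t+h^2).\tag{14}
$$

### C. Coupling between crossing levels

We now prove the following statement.

*If $p=n_1'-n_1\ge1$ and $q=n_3'-n_3\ge1$, then $\langle n|\Omega_{12}|n'\rangle$ does not vanish identically as a function of $z$.*

We work in the second limit of Sec. III B, where

$$I=\Omega_{12}+\frac{\mu\,\Omega_{13}}{1+\mu}+\frac{\mu\,\Omega_{14}}{1+\mu+\mu'}.$$

In the variables $U=\xi_2-\xi_1$, $V=\xi_4-\xi_3$, $Z=\xi_3-\xi_2$, Eq. (7) gives

$$
\begin{aligned}
\Omega_{12}&=U^2\partial_U(\partial_U-\partial_Z)+U(k_{12}\partial_U-k_1\partial_Z),\\
\Omega_{13}&=(U+Z)^2\partial_U(\partial_Z-\partial_V)+(U+Z)(k_1\partial_Z-k_1\partial_V+k_3\partial_U),\\
\Omega_{14}&=(U+V+Z)^2\partial_U\partial_V+(U+V+Z)(k_1\partial_V+k_4\partial_U).
\end{aligned}
$$

Apply the similarity transformation $U\to\mu U$, $V\to\mu'V$. The terms of $\Omega_{13}$ and $\Omega_{14}$ that lower the degree in $V$ are opposite, so they enter $I$ with a factor $\mu\mu'$. The transformed operator therefore has a limit.

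Set $Z=1$, $\theta=U\partial_U$ and $\varphi=V\partial_V$. On polynomials of degree at most $N$, the limits of $I$ and, by symmetry, of $I'$ are

$$
\begin{aligned}
I_0&=f(\theta;k_{12})+\partial_U(N+k_{34}-\theta+\varphi)-\partial_U\partial_V,\\
I_0'&=f(\varphi;k_{34})+\partial_V(N+k_{12}-\varphi+\theta)-\partial_U\partial_V.
\end{aligned}\tag{15}
$$

The limit of $\Omega_{12}$ is $f(\theta;k_{12})=I_0+[\theta,I_0]$.

The pair $I_0,I_0'$ has simple joint spectrum. The joint spectral projectors therefore converge, and Eq. (12) identifies their labels. Since $n_1\ne n_1'$, it is enough to show that $\theta$ has a nonzero matrix element between the left eigenvector $n$ and the right eigenvector $n'$ of this pair.

Substitute $U=1+u$ and $V=1+v$, and put $\nu=N+k_{1234}-1$. Then $\theta=u\partial_u+\partial_u$ and

$$I_0=f(u\partial_u;k_{12})+\partial_u(u\partial_u+v\partial_v+\nu-1),$$

with the analogous formula for $I_0'$. In the basis $\psi_{ij}=u^iv^j/[\,i!\,j!\,\Gamma(\nu+i+j)]$ the two operators decouple:

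$$
\begin{aligned}
I_0\psi_{ij}&=f(i;k_{12})\psi_{ij}+\psi_{i-1,j},\\
I_0'\psi_{ij}&=f(j;k_{34})\psi_{ij}+\psi_{i,j-1},\\
\partial_u\psi_{ij}&=\psi_{i-1,j}/(\nu+i+j-1).
\end{aligned}\tag{16}
$$

The eigenvectors are therefore products of a factor depending on $i$ and a factor depending on $j$. With $f=f(\,\cdot\,;k_{12})$, the first factors of the left and right eigenvectors are

$$\prod_{m=n_1+1}^{i}\frac1{f(n_1)-f(m)}\quad(i\ge n_1),\qquad\prod_{m=i}^{n_1'-1}\frac1{f(n_1')-f(m)}\quad(i\le n_1'),$$

and they vanish for other $i$. The second factors are analogous.

The term $u\partial_u$ contributes nothing, because it acts on the first factor alone and $n_3\ne n_3'$. Put

$$\alpha=2n_1+k_{12},\qquad\beta=2n_3+k_{34},\qquad\gamma=\nu+n_1+n_3.$$

The term $\partial_u$ contributes a nonzero multiple of

$$
S=\sum_{i=0}^{p-1}\sum_{j=0}^{q}\frac{(1-p)_i(\alpha+p)_i}{i!\,(\alpha)_i}\,\frac{(-q)_j(\beta+q-1)_j}{j!\,(\beta)_j}\,\frac1{\gamma+i+j}.
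$$

Write the last factor as $\int_0^1\tau^{\gamma+i+j-1}d\tau$, and use Euler's transformation

$${}_2F_1(-q,\beta+q-1;\beta;\tau)=(1-\tau)\,{}_2F_1(1-q,\beta+q;\beta;\tau).$$

Up to a positive factor, we obtain

$$
S=\int_0^1\tau^{\gamma-1}(1-\tau)\,P_{p-1}^{(\alpha-1,1)}(1-2\tau)\,P_{q-1}^{(\beta-1,1)}(1-2\tau)\,d\tau .\tag{17}
$$

For $\alpha,\gamma\ge1$, the connection formula for Jacobi polynomials [14] has the form

$$P_m^{(\alpha-1,1)}=\sum_{\ell=0}^mb_\ell\,(\alpha-\gamma)_{m-\ell}\,P_\ell^{(\gamma-1,1)},\qquad b_\ell>0 .$$

Here $\gamma-\alpha=N+k_{34}-1+n_3-n_1\ge p+q$, and likewise $\gamma-\beta\ge p+q$. The coefficients of the two polynomials in Eq. (17) therefore have the signs $(-1)^{p-1-\ell}$ and $(-1)^{q-1-\ell}$.

By orthogonality, $S$ is a sum of $\min(p,q)$ nonzero terms, all with the sign $(-1)^{p+q}$. Hence $S\neq0$, which proves the statement.

### D. Shape of the joint spectrum for large $K$

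The leading asymptotics of Heine–Stieltjes polynomials and of the joint spectrum are known [15]. We need an error that is small compared with the spacing $h$, also after differentiation. We derive it from the Riccati equation.

Suppose that $(X_n,Y_n)$ lies in the square $\mathcal U=(\frac23,\frac{10}9)^2$, and that $s,t$ are below a small absolute constant. The numerator of Eq. (9) then has one zero in $(0.55,1.8)$ and one beyond $10$.

With $\varpi=\prod_i|\lambda-z_i|^{k_i}$, Eq. (8) implies

$$(\varpi\Lambda\Lambda')'=\varpi(\Lambda'^2+\kappa R\Lambda^2),$$

and $\varpi\Lambda\Lambda'$ vanishes at every $z_i$. Integration over $(s,1)$ shows that $R$ is negative somewhere in that interval. The smaller zero of the numerator is thus below $1$.

It follows that $R>0$ on $(s,\frac12]$ and on $(1,8]$. The same identity then excludes zeros of $\Lambda_n$ from these intervals. All zeros lie in $(z_1,z_4)$, so none lies in the annuli

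$$\tfrac18<|\lambda|<\tfrac12,\qquad2<|\lambda|<8 .$$

The zeros $\zeta_m$ obey

$$\sum_j\frac{k_j}{\zeta_m-z_j}+\sum_{m'\ne m}\frac2{\zeta_m-\zeta_{m'}}=0.$$

Their derivatives $\dot\zeta_m=\partial\zeta_m/\partial z_i$ therefore satisfy

$$\sum_j\frac{k_j(\dot\zeta_m-\delta_{ij})}{(\zeta_m-z_j)^2}+\sum_{m'\ne m}\frac{2(\dot\zeta_m-\dot\zeta_{m'})}{(\zeta_m-\zeta_{m'})^2}=0 .$$

Taking the $m$ with the largest and with the smallest $\dot\zeta_m$ gives $0\le\dot\zeta_m\le1$.

Put $r=s^2$, and let $(r,t)$ range over a box $\mathcal B=[\eta,2\eta]^2$ with small $\eta$. We write $O_\eta(h^m)$ for a quantity that is bounded by $C(\eta)h^m$ on $\mathcal B$, together with its first derivatives in $r$ and $t$. We consider labels for which $(X_n,Y_n)\in\mathcal U$ throughout $\mathcal B$.

By the preceding estimates, the function

$$w=h\frac{\Lambda_n'}{\Lambda_n}=h\sum_m\frac1{\lambda-\zeta_m}$$

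is $O_\eta(1)$ on compact subsets of the annuli. So is $w'$, by Cauchy's estimate. The function $w$ solves

$$
w^2+h(w'+\mathcal Aw)=R.\tag{18}
$$

On both annuli $R$ is bounded away from zero and has winding number $-2$. Let $w_0$ be the square root of $R$ that is negative on the negative axis, as $w$ is. Equation (18) gives $w=w_0+O_\eta(h)$. Inserting this once more gives

$$w=w_0-\frac h2\Big(\frac{w_0'}{w_0}+\mathcal A\Big)+O_\eta(h^2).$$

Let $\Phi_1(X,Y;r,t)$ and $\Phi_2(X,Y;r,t)$ be the integrals $\frac1{2\pi i}\oint w_0\,d\lambda$ over $|\lambda|=\frac14$ and $|\lambda|=4$. The corresponding integrals of $w$ equal $hn_1$ and $h(n_1+n_2)$. The winding number of $w_0$ is $-1$. Hence

$$
\Phi_1=\sqrt{x_n}+O_\eta(h^2),\qquad\Phi_2=\sqrt{y_n}+O_\eta(h^2).\tag{19}
$$

The functions $\Phi_i$ do not depend on the block, and they are analytic at $r=t=0$. Expanding the integrands and taking residues, we find, to first order in $(r,t)$,

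$$
\Phi_1^2=X+r\Big[\frac{X-Y}2-\frac{(X-Y)^2}{8X}\Big],\qquad\Phi_2^2=Y+t\Big[\frac{Y-X-1}2-\frac X{2Y}\Big].
$$

The equations $(\Phi_1^2,\Phi_2^2)=(x,y)$ can therefore be inverted. On compact subsets of $\mathcal U$ and for small $r,t$, they define an analytic map $(X,Y)=\Psi(\mathbf x;r,t)$. To first order,

$$
X=x+r\Big(\frac{y^2}{8x}+\frac y4-\frac{3x}8\Big),\qquad Y=y+t\Big(\frac x{2y}+\frac{1+x-y}2\Big).\tag{20}
$$

Equation (19) becomes

$$
(X_n,Y_n)=\Psi(\mathbf x_n;r,t)+O_\eta(h^2).\tag{21}
$$

By Eq. (14), this holds for all $\mathbf x_n$ in any fixed compact subset of $\mathcal U$, provided $\eta$ is small and $N$ is large.

### E. Threefold crossings on the integrability manifold

Let $\mathcal S\subset\mathcal U$ be the part of the line $x+y=\frac74$ inside the triangle $0\le x\le y\le1$. Fix three distinct interior points $\mathbf a,\mathbf b,\mathbf c$ of $\mathcal S$. Call a triple of labels $(a,b,c)$ *admissible* if $\mathbf x_a,\mathbf x_b,\mathbf x_c$ lie within $\sqrt\eta$ of these points.

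We first take $\eta$ small and then $N$ large. Along $\mathcal S$, the coordinate $y$ decreases as $x$ increases. Any two labels of an admissible triple thus differ in $n_1$ and $n_3$ with the same sign, so Sec. III C applies to them.

**Transversality.** Suppose that $\mathcal E_a=\mathcal E_b=\mathcal E_c$ for an admissible triple, some $\rho$, and some $(r,t)\in\mathcal B$. We claim that

$$
\det\big(1,\,Y_m,\,\partial_t\mathcal E_m\big)_{m=a,b,c}\ne0 .\tag{22}
$$

If a fourth label $d$ has the same energy, we claim in addition that

$$
\det\big(1,\,Y_m,\,\partial_r\mathcal E_m,\,\partial_t\mathcal E_m\big)_{m=a,b,c,d}\ne0 .\tag{23}
$$

Equation (14) gives $\rho=-1+O(\sqrt\eta)$. It also places $\mathbf x_d$ within $O(\sqrt\eta)$ of $\mathcal S$. Thus Eq. (21) applies to all four labels.

Evaluate the row $(1,Y,\partial_r\mathcal E,\partial_t\mathcal E)$ for the map $\Psi$ at $r=t=0$, $\rho=-1$. By Eq. (20), its restriction to $\mathcal S$ is

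$$\Big(1,\ y,\ \frac{49}{128\,x},\ \frac7{8y}\Big),$$

up to affine functions of $y$ in the last two entries.

A nontrivial combination of $1,y,1/x,1/y$, multiplied by $xy$, is a nonzero polynomial of degree at most three in $y$. It has at most three zeros on $\mathcal S$, counted with multiplicity. Similarly, a nontrivial combination of $1,y,1/y$ has at most two zeros. The second fact gives Eq. (22) by continuity.

Suppose that Eq. (23) fails for arbitrarily small $\eta$ and arbitrarily large $N$. Choose counterexamples with $\eta\to0$, and with $N$ so large that all terms $O_\eta(h)$ tend to zero. After relabeling, let $\mathbf x_c$ be the point of the triple nearest to $\mathbf x_d$. Its distance $\delta$ from $\mathbf x_d$ is at least $h$, by Eq. (13).

Subtract row $c$ from row $d$ and divide by $\delta$. The errors in Eq. (21) then contribute only $O_\eta(h)$. Dividing the equation $\mathcal E_d-\mathcal E_c=0$ by $\delta$ shows that $(\mathbf x_d-\mathbf x_c)/\delta$ becomes parallel to $\mathcal S$.

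Along a subsequence, $\mathbf x_d$ tends to a point $\mathbf d\in\mathcal S$ different from $\mathbf a$ and $\mathbf b$. The last row tends to a difference quotient of the limiting row between $\mathbf c$ and $\mathbf d$, or to its derivative along $\mathcal S$ if $\mathbf d=\mathbf c$. The limiting determinant is nonzero by the bound of three zeros. This contradiction proves Eq. (23).

We now fix $\eta$, small enough for these claims and for the following step.

**Existence.** Let $D=\det(1,X_m,Y_m)_{m=a,b,c}$. The three values $Y_m$ are distinct, so $D=0$ means that the three levels cross at some $\rho$.

First evaluate $D$ with the map $\Psi$. At $\mathbf a,\mathbf b,\mathbf c$ and $r=t=0$ we have

$$\partial_tD=\det\big(1,\partial_t(X+Y),Y\big)\ne0,$$

again by the bound of two zeros. Take the three points that $\Psi$ sends to $\mathbf a,\mathbf b,\mathbf c$ at $r=t=\frac32\eta$. They lie within $O(\eta)$ of $\mathbf a,\mathbf b,\mathbf c$. For these points and this $r$, the determinant $D$ vanishes at $t=\frac32\eta$ and is strictly monotonic in $t$. It therefore has opposite signs at $t=\eta$ and $t=2\eta$.

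This remains true when the three points range over small closed discs and $r$ ranges over a small closed interval. By Eq. (21), it is true for the exact eigenvalues once $N$ is large. By Eq. (13), each disc contains a number of points $\mathbf x_n$ at least proportional to $h^{-2}$, hence to $K$.

Thus there is a constant $c>0$ with the following property. For every $r$ in the interval and every large block, at least $2cK^3$ admissible triples cross at some point $(\rho_0,t_0)$ with $-2<\rho_0<-\frac12$ and $\eta<t_0<2\eta$.

**Choice of $s$.** By Eq. (23), every solution $(E,\rho,r,t)$ of $\mathcal E_a=\mathcal E_b=\mathcal E_c=\mathcal E_d=E$ is isolated. Such solutions occur for only countably many $r$, all large blocks taken together.

By Sec. III C and analyticity, there are also only countably many $r$ for which a matrix element of $\Omega_{12}$ between two labels of an admissible triple vanishes for all $t$. We fix $r=s^2$ in the interval, outside both countable sets.

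We have obtained *at least $2cK^3$ threefold crossings on $\Sigma_0$. At each of them no fourth level has the same energy, Eq. (22) holds, and none of the three off-diagonal elements of $\Omega_{12}$ vanishes identically in $t$.*

### F. Emergence from the integrability manifold

Consider one of these crossings as a point $p_0=(\rho_0,t_0,0)$ in the space of $(\rho,t,\epsilon)$. Let its levels occupy the positions $j,j+1,j+2$.

Project $|a\rangle,|b\rangle,|c\rangle$ onto the spectral subspace of these three levels and orthonormalize them. This represents $H$ near $p_0$ by an analytic symmetric $3\times3$ matrix $M$, which is diagonal at $\epsilon=0$.

Let $W$ be the set of complex parameters near $p_0$ at which $1,M,M^2$ are linearly dependent. It is the analytic set on which an eigenvalue of $M$ has at least two independent eigenvectors.

**The integrable branches.** By Eq. (22), the differences $\mathcal E_a-\mathcal E_c$ and $\mathcal E_b-\mathcal E_c$ are local coordinates in the plane $\epsilon=0$. In this plane, $W$ therefore consists of three smooth curves through $p_0$. Each curve is a graph over $t$.

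Exactly three of the six real half-curves belong to the set $\mathcal Z=\{E_j=E_{j+1}\}$. They are

$$\mathcal E_a=\mathcal E_b<\mathcal E_c,\qquad\mathcal E_b=\mathcal E_c<\mathcal E_a,\qquad\mathcal E_c=\mathcal E_a<\mathcal E_b .$$

Take a real point on the curve $\mathcal E_a=\mathcal E_b$, close to $p_0$ but distinct from it. The third level is separated there, so $W$ is given locally by the condition that a symmetric $2\times2$ block be a multiple of the identity.

The difference of the diagonal entries of this block has the $\rho$ derivative $\kappa(Y_b-Y_a)\ne0$. The off-diagonal entry vanishes at $\epsilon=0$ and has the $\epsilon$ derivative $\langle a|\Omega_{12}|b\rangle$. This derivative is nonzero, because its zeros in $t$ are isolated.

The crossing is therefore conical. Near this point $W$ is just the complex curve, and the Berry phase around the real curve is $\pi$. The same holds for the other two curves.

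**Dimension of $W$.** Suppose that $W$ had a component of dimension at least two through $p_0$. Its intersection with $\epsilon=0$ would have dimension at least one, so it would contain one of the three curves. This contradicts the local description just obtained. Hence $\dim W\le1$.

The set $\mathcal Z$ is semialgebraic. Near $p_0$ it is therefore a finite union of smooth arcs that issue from $p_0$, are otherwise disjoint, and are transverse to small spheres around $p_0$.

**An additional branch.** On such a sphere, the eigenvector of $E_j$ defines a real line bundle away from the finitely many points of $\mathcal Z$. The product of its signs around all these points is $+1$.

The three points in the plane $\epsilon=0$ contribute $(-1)^3$. Hence *some arc of $\mathcal Z$ leaves the plane $\epsilon=0$ and carries Berry phase $\pi$*. The span of the $j-1$ lower eigenvectors is defined on a whole ball around $p_0$, so it does not affect this sign.

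Close to $p_0$, the function $\epsilon$ has a nonzero derivative along this arc. For all small $\epsilon$ of one sign, the arc thus crosses $\Sigma_\epsilon$ transversally, in a diabolical point.

Different triples have different pairs $(p_0,j)$, so they give different diabolical points for small $\epsilon$. One of the two signs of $\epsilon$ serves at least half of the triples. This yields $cK^3$ diabolical points. By Eq. (6), none of them lies on the integrability hypersurface.

**Dimensionality in the full parameter space.** By Eq. (22), the surface $\Sigma_\epsilon$ is immersed near each of these points. Translate it slightly in four complementary directions. The Berry phase on a small surrounding loop is unchanged, so a crossing remains inside the loop. The set $\{E_j=E_{j+1}\}$ therefore has local dimension at least four.

Conversely, $W$ can be defined in the same way in all six complex parameters. Its preimage in the space of $(\rho,t,\epsilon)$ has codimension two at $p_0$. Hence $W$ has codimension at least two near $p_0$, and the local dimension is exactly four. This proves part (i).

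### G. Upper bounds and algebraic degree

The complex symmetric $K\times K$ matrices of corank at least two form a variety of codimension three and degree $\binom{K+1}3$ [16].

Let $H(p)$ be the Hamiltonian on a surface of degree $d$. Add a small generic constant real symmetric matrix $B$. Each of any finite set of diabolical points leaves a crossing nearby, because of its Berry phase. For generic $B$ there are no threefold degeneracies, so these crossings give distinct pairs $(p,E)$ at which $H(p)+B-E$ has corank two.

For generic $B$ there are only finitely many such pairs, even over the complex numbers. The graph of $(p,E)\mapsto H(p)+B-E$ has degree at most $d^2$, since $E$ enters linearly. Bézout's inequality bounds the number of pairs by $d^2\binom{K+1}3$. This is the first bound in part (ii).

The discriminant of the block has degree at most $K(K-1)$. It does not vanish identically on $F=0$, because the joint spectrum of $\mathsf X$ and $\mathsf Y$ is simple. Since $F$ is irreducible, the two polynomials have only finitely many common zeros on a generically translated surface.

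At a point with $m$ crossings, the discriminant vanishes to order at least $m$. Bézout's theorem therefore allows at most $3d\cdot dK(K-1)$ crossings on the hypersurface. This completes part (ii).

Finally, let a nonzero polynomial $G$ of degree $m$ vanish on all four-dimensional crossing manifolds. Translate the surface $\Sigma_\epsilon$ of part (i) slightly, so that $G$ does not vanish identically on it.

By Sec. III F, each of the $cK^3$ points is isolated in $W\cap\Sigma_\epsilon$, even over the complex numbers. After the translation it is replaced by finitely many such points, and at least one of them has Berry phase $\pi$. That point again lies on a four-dimensional crossing manifold.

We thus have at least $cK^3$ points $(\rho,t,E)$ on the surface $G=0$ that are isolated common zeros of the minors of order $K-1$ of $H-E$. This surface has degree at most $2m$, and the minors have degree at most $2(K-1)$. Intersecting it with two generic linear combinations of the minors gives

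$$cK^3\le8m(K-1)^2 .$$

Hence $m\ge cK/8$, which proves part (iii).

## IV. Quantum integrability manifold

The results for large blocks can be summarized as follows.

1. The integrability hypersurface contains of order $K^3$ threefold crossings along the fixed surface $\Sigma_0$.
2. Each of the threefold crossings constructed here lies on the boundary of a four-dimensional crossing manifold in the nonintegrable region.
3. The largest number of diabolical points on a surface of given degree $d\ge2$ is of exact order $K^3$. On a small generic translate of $\Sigma_\epsilon$, only a fraction $O(1/K)$ of the crossings is integrable.
4. No algebraic hypersurface contains the four-dimensional crossing manifolds of all blocks. The embedding found for $K=3$ in Ref. [3] cannot be extended by adding further components to the cubic $F=0$.

The integrability hypersurface keeps a special role in the spectrum. On it, one condition suffices for a twofold crossing, and two suffice for the threefold crossings found here. A general real symmetric family requires two and five conditions, respectively. The additional degeneracies on the hypersurface are themselves what forces crossings outside it.

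The theorem is asymptotic. We have not evaluated $c$ or $K_0$, and we make no claim about the blocks with $K=6,10$. The nonintegrable crossings have been shown to be isolated on $\Sigma_\epsilon$ and to have Berry phase $\pi$, but not to be conical. Whether the order $K^3$ also occurs on planes, or at a distance from the hypersurface that is independent of $K$, remains open.
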